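\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\ff}{{\mathbb F}}
\newcommand{\fq}{{\mathbb F}_q}
\newcommand{\proj}{{\mathbb P}}
\newcommand{\aff}{{\mathbb A}}
\newcommand{\ql}{\bar{\mathbb Q}_\ell}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\lev}{\mathrm{lev}}

\title{The coset leader weight enumerator of a binary Goppa code}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the coset leader weight enumerator of every irreducible binary Goppa code
of degree $t\geq 8$ and length $q\geq(4t+2)^{35}$, apart from a window of $O(1+t\log t/\log q)$ weights just above $t$.
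For our formula this order of the window is best possible.
If $q\geq(4t+6)^{6t+2}$, then a single small correction term remains. It vanishes when $t$ is an odd prime,
so that the whole enumerator is known in closed form.
A coset gives a variety whose rational points are completely split polynomials.
These varieties form a family that is locally trivial at infinity, and this turns an estimate on average into an estimate for every coset.
For long BCH codes the formula holds from weight $(6t+19)/5$ on, and this threshold is sharp for infinitely many $t$.
\end{abstract}

\section{Introduction}
The coset leader weight enumerator of a code gives the exact error probability of maximum likelihood decoding,
and its degree is the covering radius. It is known for few families of codes, see \cite{jurrius}.
Blokhuis, Pellikaan and Sz\H{o}nyi \cite{bps} obtained it for the Reed-Solomon code of codimension four.
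They had to decide whether a pencil of cubics has a member with three rational zeros, and did so with the Hasse-Weil bound.
One would like to have such a result for the classical binary subcodes of Reed-Solomon codes,
and for a number of errors $t$ that grows with the length $q$.

For binary BCH codes the enumerator is known for $t=2$ \cite{gpz} and $t=3$ \cite{chz}.
Goppa codes with $t=2$ are treated in \cite{feng}.
For larger $t$ the work has concentrated on the covering radius,
see \cite{vladut,cohen} for BCH codes and \cite{levy} for Goppa codes.
The exact values obtained there need $q$ to be at least exponential in $t$.

We show that an irreducible binary Goppa code of degree $t$ has exactly
\[
q^\rho-q^{\rho-1}-\binom q\rho
\]
cosets of weight $2t+1-\rho$, for $2\leq\rho\leq t-O(1+t\log t/\log q)$, as soon as $q$ exceeds a fixed power of $t$.
This is Theorem \ref{t-main}, our main result.
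It also shows that the minimum distance is $2t+1$ and the covering radius is $2t-1$.
For larger $q$ the remaining coefficients are given in Theorem \ref{t-complete}, in closed form if $t$ is an odd prime.
BCH codes behave differently, since a parity obstruction occurs up to weight about $6t/5$, see Theorem \ref{t-bch}.

The double point scheme of \cite{bps} is replaced by the variety of all ordered zeros of the members of a linear system.
Its Betti numbers are only bounded by $t^{O(t)}$, so saving a factor $\sqrt q$ is not enough.
We save a power of $q$ that is proportional to the dimension.
On average over all Goppa polynomials and all cosets this follows from Weil's bound.
A normal form for power series in characteristic two then shows that no member of the family is worse than the average.

The description of cosets by polynomials is the key equation of Berlekamp and Patterson \cite{berlekamp,patterson}.
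Varieties of ordered zeros were used for short intervals by Hast and Matei \cite{hast} and,
with vanishing cycles, by Sawin \cite{sawin}.
There the saving comes from a singular locus of large codimension, which is not available here.
The use of representations with a long first row follows \cite{cef},
and reading off weights from a mean square is a method of Katz \cite{katz}.

\section{The coset leader weight enumerator}

The weight of a coset is the least weight of its elements. We write $\alpha_i$ for the number of cosets of weight $i$,
and $\sum_i\alpha_iZ^i$ is the {\em coset leader weight enumerator}.
Throughout $q=2^m$, and $k$ is an algebraic closure of $\ff_2$.

\subsection{Cosets versus linear systems}

Let $G\in\fq[Y]$ be monic of degree $t\geq2$, and let $L=\{\gamma\in\fq: G(\gamma)\ne0\}$.
A monic polynomial is called {\em split} if its zeros are distinct and lie in $L$.
Binary words indexed by $L$ are identified with split polynomials by means of their supports.
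The code $C_G$ consists of the split $\sigma$ with $G^2\mid\sigma'$.
Every derivative is a square, since $(A^2+YB^2)'=B^2$.
So for irreducible $G$ this is the {\em irreducible Goppa code} of length $q$, usually defined by $G\mid\sigma'$.
For $G=Y^t$ it is the primitive narrow-sense {\em BCH code} of length $q-1$ and designed distance $2t+1$.

\begin{defi}
A {\em syndrome} is a residue $S=u'/u$ modulo $G^2$, with $u\in\fq[Y]$ prime to $G$. Put
\[
M_S=\{\sigma\in\fq[Y]:\ \sigma'\equiv S\sigma \bmod G^2\}=\{\sigma:\ G^2\mid(u\sigma)'\}.
\]
The {\em weight} of $S$ is the least degree of a split element of $M_S$.
\end{defi}

The syndromes form the group of units modulo $G^2$ and modulo squares, which has order $q^t$.
The split elements of $M_S$, if there are any, form one coset of $C_G$.
In the situations below every syndrome will be shown to have finite weight, so syndromes and cosets correspond one-to-one.

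\begin{prop}\label{p-basis}
$M_S$ has codimension $t$ in $\fq[Y]$. It has a basis $f,g$ over $\fq[Y^2]$ of monic coprime polynomials with
\[
\deg f=\rho\leq t,\qquad \deg g=2t+1-\rho,\qquad (fg)'=G^2 .
\]
If $f$ is split, then $S$ has weight $\rho$. Otherwise its weight is at least $2t+1-\rho$.
\end{prop}

\begin{proof}
Write $u\sigma=A^2+YB^2$. Then $\sigma\in M_S$ if and only if $G\mid B$.
These are $t$ independent conditions, as $u$ is invertible modulo $G^2$.
The space $M_S$ is closed under multiplication by $Y^2$.
So monic elements of least even and least odd degree form a basis.
Exactly $t$ degrees do not occur in $M_S$, hence the two degrees add up to $2t+1$.
Now $(fg)'$ is monic of degree $2t$ and $(fg)'\equiv 2Sfg=0$ modulo $G^2$. So $(fg)'=G^2$.
A common zero of $f$ and $g$ would be a zero of both $G$ and $u\in M_S$, which is impossible.
Finally, all elements of degree less than $\deg g$ have the form $A^2f$.
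\end{proof}

The polynomial $f$ is unique. We call it the {\em locator} and $\rho$ the {\em rank} of $S$.

\begin{prop}\label{p-count}
$(1)$ A monic squarefree $f$ of degree at most $t$ and prime to $G$ is the locator of the syndrome $f'/f$.
If $G$ is irreducible, then all locators are of this form.\\
$(2)$ Let $2\leq\rho\leq t$, and let $G$ be irreducible or equal to $Y^t$.
Then there are $q^\rho-q^{\rho-1}$ syndromes of rank $\rho$, except that there is one fewer if $G$ is irreducible and $\rho=t$.
\end{prop}

\begin{proof}
$(1)$ The polynomial $f$ lies in $M_{f'/f}$ and has degree at most $t$. So it is a square times the locator, hence equal to it.
Let $G$ be irreducible. Then $G\notin M_S$, since $G\nmid G'$. So a locator is prime to $G$,
and it is squarefree because a square factor could be removed.

$(2)$ For irreducible $G$ we count the monic squarefree polynomials other than $G$.
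Let $G=Y^t$. We count the pairs $(S,\sigma)$ with $\sigma\in M_S$ monic of degree at most $t$.
The order of $\sigma$ at $0$ must be even. If $\sigma=Y^{2i}\tau$ with $\tau(0)\ne0$, then the condition is
$S\equiv\tau'/\tau$ modulo $Y^{2t-2i}$, which leaves $q^i$ syndromes.
So up to degree $t$ the pairs have generating function $(1-T)/((1-qT)(1-qT^2))$.
A syndrome of rank $\rho$ contributes $T^\rho/(1-qT^2)$. Hence the ranks have generating function $(1-T)/(1-qT)$.
\end{proof}

\subsection{The problem}

We have $\alpha_i=\binom{|L|}i$ for $i\leq t$. For $2\leq\rho\leq t$ put
\[
\beta_\rho=q^\rho-q^{\rho-1}-\binom{|L|}\rho .
\]
If the lower bound of Proposition \ref{p-basis} were always attained,
then for both kinds of code we would have $\alpha_{2t+1-\rho}=\beta_\rho$ for $\rho<t$.
So we must decide whether $M_S$ has a split element of a given degree $w$.
Geometrically, we ask whether a given $(t-1)$-space of $\proj^w$ lies in a hyperplane that meets the normal rational curve in $w$ rational points.
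For $t=2$ and $w=3$ this is the question on lines and $3$-planes of \cite{bps}.

\begin{rem}\label{r-window}
Let $q\geq4$ and $1\leq j<t$. Then $\beta_{t+1-j}\geq q^{t+1-j}/4$, whereas $\alpha_{t+j}\leq\binom q{t+j}\leq q^{t+j}/t!$.
So the formula is false for all weights $t+j$ with $j<\log(t!/4)/(2\log q)$.
A window of order $t\log t/\log q$ has to be excluded.
\end{rem}

\section{Varieties over finite fields}

Cohomology is taken over $k$ with coefficients in $\ql$, with $\ell$ odd, and $\ql$ is identified with the complex numbers.
We use the trace formula, Poincar\'e duality, and Deligne's theorem \cite{weil2} that the eigenvalues of Frobenius on $H^i_c$
have absolute value at most $q^{i/2}$. Put $B(V)=\sum_i\dim H^i_c(V)$.

\begin{prop}\label{p-betti}
Let $V\subseteq\aff^n$ be defined by $r$ equations of degree at most $d$, with $\dim V=n-r$. Then $B(V)\leq\binom{n-1}{r-1}(d+1)^n$.
\end{prop}

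\begin{proof}See Wan and Zhang \cite[\S1.2]{wan}.\end{proof}

\subsection{Configuration spaces}

The irreducible representation of $\Sym_w$ with partition $\lambda$ has {\em level} $\lev(\lambda)=w-\lambda_1$.
It has a nonzero vector fixed by $\Sym_{w-r}$ if and only if $\lev(\lambda)\leq r$.
For a monic squarefree $\sigma\in\fq[Y]$ of degree $w$, let $\chi_\lambda(\sigma)$ be the value of its character
at the permutation of the zeros of $\sigma$ by Frobenius. Put $\chi_\lambda(\sigma)=0$ if $\sigma$ is not squarefree.

For a nonzero $D\in\fq[Y]$, let $\Conf_w(D)$ be the variety of $w$-tuples of distinct points of $\aff^1$ that are not zeros of $D$.
It is the complement of $h\leq\binom w2+w\deg D$ hyperplanes. The Kummer class in $H^1$ of an invertible function $u$ is denoted by $[u]$.

\begin{prop}\label{p-conf}
The space $H^d(\Conf_w(D))$ has dimension at most $\binom hd$, its eigenvalues have absolute value $q^d$,
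and its constituents have level at most $2d$. Furthermore
\[
\sum_{\sigma}\chi_\lambda(\sigma)=O\big(q^{w-\lev(\lambda)/2}\big),
\]
where $\sigma$ runs over the monic polynomials of degree $w$ prime to $D$, and the constant depends only on $w$ and $\deg D$.
\end{prop}

\begin{proof}
The cohomology ring is generated by the classes of the equations of the hyperplanes, see \cite{lehrer,cef}.
A product of $d$ such classes involves at most $2d$ coordinates.
The sum is the alternating trace of Frobenius on the multiplicity spaces of $\lambda$ in $H_c^*$, and $H_c^{2w-d}$ is dual to $H^d$.
\end{proof}

\begin{lemma}\label{l-bundle}
Let $E$ be an affine bundle over a smooth connected variety $C$.
Let $h_1,\dots,h_n$ be functions on $E$ that are affine on the fibres, any $r$ of them having independent linear parts on every fibre.
Let $E_n$ be the open set where none of them vanishes.
Then for $d\leq r$ the space $H^d(E_n)$ lies in the ring generated by $H^*(C)$ and the $[h_i]$.
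\end{lemma}

\begin{proof}
This is clear if $n=0$ or $d=0$. Otherwise $E'=\{h_n=0\}$ is an affine bundle that satisfies the hypothesis with $n-1$ and $r-1$.
We have the Gysin sequence $H^d(E_{n-1})\to H^d(E_n)\to H^{d-1}(E'_{n-1})$.
Induction applies to both ends, and a class $\xi$ of the ring on the right is the residue of $\pm[h_n]\xi$.
\end{proof}

\subsection{From the mean square to every point}

\begin{lemma}\label{l-mean}
Let $\cp$ be a smooth, absolutely irreducible variety over $\ff_2$.
Let $T$ be a sum, with signs, of the trace functions of mixed lisse sheaves on $\cp$ of total rank $b$.
Suppose that the mean of $|T|^2$ over $\cp(\fq)$ is $O(q^\omega)$ as $q\to\infty$.
Then $|T(p)|\leq b\,q^{\omega/2}$ for every $q$ and every $p\in\cp(\fq)$.
\end{lemma}

\begin{proof}
Decompose the sheaves into irreducible constituents, which are pure by \cite[3.4.1]{weil2}, and cancel.
Then $T=\sum_jn_jT_j$, where the $n_j$ are nonzero integers and the $T_j$ are the trace functions of nonisomorphic irreducible sheaves $\cf_j$.
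It suffices to show that their largest weight $\omega_1$ is at most $\omega$.

Let $\cf_i$ and $\cf_j$ have weight $\omega_1$. Up to $O(q^{-1/2})$, the mean of $q^{-\omega_1}T_i\overline{T_j}$ over $\cp(\ff_{2^m})$
is the trace of the $m$-th power of Frobenius on the geometric coinvariants of $\cf_i\otimes\cf_j^\vee$.
The eigenvalues there have absolute value $1$. By Schur's lemma the eigenvalue $1$ occurs if and only if $i=j$.
So the mean of $q^{-\omega_1}|T|^2$ has a positive Ces\`aro limit in $m$. Hence $\omega_1\leq\omega$.
\end{proof}

\section{The splitting variety of a syndrome}

\begin{defi}
Let $S$ have rank $\rho$ and let $w\geq2t+1-\rho$.
The monic elements of degree $w$ of $M_S\otimes k$ form an affine space $\ca_w$ of dimension $w-t$.
Put $\sigma_y=\prod_j(Y+y_j)$. The {\em splitting variety} is
\[
V_w=\{y\in\aff^w:\ \sigma_y\in\ca_w,\ G(y_j)\ne0\mbox{ for all }j\}.
\]
\end{defi}

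Since $f$ and $g$ are coprime, $V_w$ is a finite flat cover of a dense open subset of $\ca_w$.
If it has an $\fq$-rational point, then $S$ has weight at most $w$, because pairs of equal factors may be deleted from $\sigma_y$.
Adjoin a variable $u_x$ with $u_x\sigma_y(x)=1$ for every zero $x$ of $G$. Then Proposition \ref{p-betti} applies with $d=w+1$ and gives
\begin{equation}\label{e-betti}
B(V_w)\leq\tfrac12(2w+4)^{w+t}.
\end{equation}

\begin{prop}\label{p-irr}
Let $w\leq2t+1$ and $q\geq(4t+6)^{6t+2}$. Suppose that $M_S\otimes k$ contains an irreducible family whose generic member
is separable of degree $w$ with Galois group $\Sym_w$. Then $S$ has weight at most $w$.
\end{prop}

\begin{proof}
The Galois group can only become smaller under specialization. So the generic member of $\ca_w$ has group $\Sym_w$,
and $V_w$ is absolutely irreducible. Hence $|V_w(\fq)|\geq q^{w-t}(1-B(V_w)q^{-1/2})$, which is positive by (\ref{e-betti}).
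\end{proof}

\subsection{Rational functions with a given different}

\begin{lemma}\label{l-group}
Let $f,g\in k[Y]$ be coprime with $(fg)'=G^2$.
Suppose that the generic member of the family $g+A(Y^2)f$, $\deg A\leq a$, has degree $w>\deg f$.
Then it is separable, and its Galois group $\Gamma$ is $(a+1)$-transitive.
If $a\geq1$ and $G$ has a zero $x$ with $f(x)\ne0$, then $\Gamma=\Sym_w$.
\end{lemma}

\begin{proof}
Every member $\sigma$ is prime to $f$ and satisfies $(f\sigma)'=G^2$.
So its multiple zeros are zeros of $G$, and the generic member has none.
Any $a+1$ distinct points that are not zeros of $f$ are zeros of exactly one member, by interpolation.
So the members with $a+1$ marked distinct zeros form an irreducible variety. This gives the transitivity.

Now let $a\geq1$ and $f(x)\neq0$. The rational function $\varphi=g/f+A(Y^2)$ has derivative $G^2/f^2$.
For general $A$ it has degree $w$, a pole at $\infty$ and ramification index $2$ at $x$,
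and no other zero of $G$ is mapped to $\varphi(x)$.
So the inertia group over $\varphi(x)$ is generated by a transposition.
The fibres of $\varphi$ are members of the family. Hence $\Gamma$ is $2$-transitive and contains a transposition.
\end{proof}

The case $a=0$ of a pencil needs more care. The next lemma is related to the pseudo-tame functions of \cite{sugiyama}.

\begin{lemma}\label{l-tame}
Let $G$ be squarefree. There is at most one syndrome of rank $t$ for which $g/f$ has ramification index $3$ at every zero of $G$.
There is none if $t$ is odd.
\end{lemma}

\begin{proof}
Let $D$ be the second Hasse derivative. Then $D(uv)=uDv+u'v'+vDu$ and $D\circ D=0$.
The hypothesis says that $G$ divides $W=fDg+gDf$.
We have $W'=D((fg)')=G'^2$ and $\deg W<2t$. So $W/G\equiv G'$ modulo $G$, and $W=GG'$. It follows that
\[
fD(Gg)+gD(Gf)=G'(fg)'+GW=0 .
\]
So there is a rational function $\eta$ with $D\tau=\eta\tau$ for both $\tau=Gf$ and $\tau=Gg$.
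It has at most simple poles and vanishes at $\infty$.
Applying $D$ gives $(D\eta+\eta^2)\tau+\eta'\tau'=0$. The two choices of $\tau$ have nonzero Wronskian, so $\eta'=0$.
Thus $\eta$ is a square, so it has no poles and is zero.

Hence $D(Gf)=0$. The leading term shows that $\binom{2t}2$ is even, so $t$ is even.
Reducing $D(Gf)=D(Gg)=0$ modulo $G$ gives $S\equiv DG/G'$.
This determines $S$, since a derivative that is divisible by $G$ is divisible by $G^2$.
\end{proof}

\begin{prop}\label{p-pencil}
Let $G$ be irreducible and $q\geq16$.
There are at most $2q^{t/2}$ syndromes of rank $t$ for which the pencil $g+cf$ has a Galois group over $k(c)$ other than $\Sym_{t+1}$.
There are none if $t$ is an odd prime.
\end{prop}

\begin{proof}
The function $\varphi=g/f$ has degree $t+1$, and its different divisor is twice the divisor of zeros of $G$.
These zeros are conjugate. So they all have ramification index $3$, which is the case of Lemma \ref{l-tame}, or they all have index $2$.
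Assume the latter and fix a zero $x$ of $G$.
If $\varphi(x)$ has degree $t$ over $\fq$, then the critical values are distinct.
In that case the group is transitive and generated by transpositions, so it is $\Sym_{t+1}$.
Also $\varphi(x)\notin\fq$, since a fibre cannot have degree $2t>t+1$. This settles the case of an odd prime $t$.

In the remaining pencils every basis $(\sigma_1,\sigma_2)$ satisfies $(Y+x)^2\mid c_1\sigma_1+c_2\sigma_2$
for some point $(c_1:c_2)$ over a proper subfield of $\ff_{q^t}$ that contains $\fq$.
For a fixed point this condition defines a submodule of $\fq[Y]^2$ of codimension $2t$.
It contains the independent vectors $(\sigma_1,\sigma_2)$ and $(\sigma_1',\sigma_2')$.
So the two degrees of a reduced basis are at most $t+1$ and add up to $2t$.
Hence the submodule has $q^4$ vectors of degree at most $t+1$.
A pencil determines its syndrome. So the total is at most
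$1+(1+q+\dots+q^{\lfloor t/2\rfloor})q^4/|GL(2,q)|\leq2q^{t/2}$.
\end{proof}

\section{The family of all splitting varieties}

In this section $G$ varies. Fix $\rho<t$, and put $N=t+1-\rho$ and $w=t+N=2t+1-\rho$.
Let $\cp\subseteq\aff^{\rho+t}$ be the open set, defined over $\ff_2$, of the pairs $p=(f,G)$ of monic polynomials of degrees $\rho$ and $t$
with $fG$ squarefree. Let $\ca(p)$ and $V(p)$ be the spaces $\ca_w$ and $V_w$ of the syndrome $f'/f$.
By Propositions \ref{p-basis} and \ref{p-count},
\[
\ca(p)=\{\sigma\mbox{ monic of degree }w:(f\sigma)'=G^2\}=\{g+A(Y^2)f:\deg A<N\}.
\]
At a zero $y$ of $\sigma\in\ca(p)$ we have $f(y)\sigma'(y)=G(y)^2$.
So $\sigma$ is prime to $f$, and it is squarefree if and only if it is prime to $G$.
Hence $V(p)\subseteq\Conf_w(fG)$ is an \'etale $\Sym_w$-cover of the squarefree part of $\ca(p)$, and it is smooth of dimension $N$.
Let $\pi:V\to\cp$ be the family of all $V(p)$.

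\subsection{A normal form at infinity}

\begin{lemma}\label{l-normal}
Let $(R,\mathfrak m)$ be a complete noetherian local $k$-algebra with residue field $k$, and let $s$ be an odd integer.
Let $H\in R[[v]]$ have finite order $e$ modulo $\mathfrak m$.
Then there are a unit $W\in R[[v]]$ and a monic $Q\in R[v]$ with $Q\equiv v^e$ modulo $\mathfrak m$, such that
\[
W^sH=Q(vW^2).
\]
\end{lemma}

\begin{proof}
Modulo $\mathfrak m$ we need $W^{2e-s}=H/v^e$. This has a solution, since $2e-s$ is odd.
Suppose that the equation holds modulo $\mathfrak m^n$.
Replace $W$ by $W(1+\eta)$ and $Q$ by $Q+\delta$, where $\eta$ and $\delta$ have coefficients in $\mathfrak m^n$ and $\deg\delta<e$.
Modulo $\mathfrak m^{n+1}$ this does not change $W^2$, and the difference of the two sides changes by $\eta\,(vW^2)^e+\delta(vW^2)$.
Every series with coefficients in $\mathfrak m^n$ has this form, because $vW^2$ is a parameter.
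So the solution lifts, and we pass to the limit.
\end{proof}

\begin{prop}\label{p-lisse}
The sheaves $R^i\pi_!\ql$ are lisse on $\cp$ for $i\geq N+2$.
\end{prop}

\begin{proof}
We may work over $k$.

$(1)$ {\em A compactification.}
The polynomials $\sigma$ of degree at most $w$ with $G^2\mid(f\sigma)'$ form a vector bundle of rank $N+1$ on $\cp$.
We view them as binary forms of degree $w$, and denote the projective bundle by $\mathcal B$.
We have $(f\sigma)'=cG^2$, where $c$ is the coefficient of $Y^w$ in $\sigma$.
Let $X\subseteq(\proj^1)^w\times\cp$ be the finite cover of $\mathcal B$ given by the ordered zeros of $\sigma$.
It is proper over $\cp$, and $V$ is the complement in $X$ of the divisor $\partial$ given by $c\prod_{i<j}(y_i+y_j)=0$.
We claim that near every point with $c=0$ the pair $(X,\partial)$ is \'etale locally the product of its fibre and $\cp$.

$(2)$ {\em Local equations.}
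Take such a point $y$, lying over $\sigma_0\in\mathcal B$ and $p\in\cp$.
Let $R$ and $R_0$ be the complete local rings at $\sigma_0$ and $p$.
Let $F$ be $f$ viewed as a form of degree $\rho+1$. It has an extra simple zero at $\infty$, so the form $FG$ is squarefree.
Differentiation of forms of even degree commutes with $SL(2,k)$ in characteristic two.
So we may change the coordinate on $\proj^1$ in such a way that $\sigma_0(\infty)\ne0$, and keep the relation $(F\sigma)'=cG^2$.
The universal form over $R$ is then
\[
\sigma=cg+A(Y^2)F ,
\]
where $g\in R_0[Y]$ satisfies $(Fg)'=G^2$, and $A$ is monic of degree $N-1$ with reduction $A_0\in k[v]$.
The ring $R$ is the power series ring over $R_0$ in $c$ and the coefficients of $A-A_0$.

Let $P$ be a zero of $\sigma_0$. If $P$ is a zero of $G$ or of $F$, then lift it to a zero $b\in R_0$ of that form,
and put $s=3$ or $s=-1$, respectively. Otherwise put $b=P$ and $s=1$. Let $z=Y+b$. Then
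\[
(g/F)'=G^2/F^2=z^{s-1}U(z^2)
\]
for a unit $U\in R_0[[v]]$. So $g/F+z^sU(z^2)$ has derivative zero and at most a simple pole. Hence it is a power series in $z^2$. We obtain
\[
\sigma/F=U(z^2)\big(cz^s+H(z^2)\big),\qquad H\equiv A(v+b^2)/U \bmod c .
\]
The reduction of $H$ has order $e_P$, the multiplicity of $P^2$ as a zero of $A_0$. So $\sum_Pe_P=N-1$.
Let $W$ and $Q_P$ be given by Lemma \ref{l-normal}, and take $\zeta=zW(z^2)$ as a new parameter. Then
\[
W(z^2)^s\big(cz^s+H(z^2)\big)=c\zeta^s+Q_P(\zeta^2).
\]
So in the formal disc at $P$ the divisor of $\sigma$ has the equation
\begin{equation}\label{e-models}
c\zeta+Q_P(\zeta^2)=0,\qquad c\zeta^3+Q_P(\zeta^2)=0\qquad\mbox{or}\qquad c+\zeta Q_P(\zeta^2)=0 .
\end{equation}

$(3)$ {\em The product structure.}
Together, $c$ and the non-leading coefficients of the $Q_P$ are $N$ elements of the maximal ideal of $R$.
Consider a tangent vector of the fibre of $\mathcal B$ on which they all vanish.
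Along this vector every $H$ is a unit times $v^{e_P}$. So $A$ is divisible by all $(v+P^2)^{e_P}$, hence $A=A_0$ and the vector is zero.
Therefore $R$ is the power series ring over $R_0$ in these $N$ elements.

The complete local ring of $X$ at $y$ is obtained from $R$ by adjoining the $\zeta$-coordinates $\zeta_j$ of the ordered zeros of (\ref{e-models}).
The divisor $\partial$ is given by $c\prod(\zeta_i+\zeta_j)$, where the product is over the pairs in a common disc.
None of these equations involves $R_0$. So $(X,\partial)$ is formally a product at $y$.
Artin's approximation theorem \cite[1.10, 2.6]{artin}, applied to this isomorphism together with the equation of $\partial$, proves the claim.

$(4)$ {\em Vanishing cycles.}
Let $\cf$ be the constant sheaf on $V$, extended by zero to $X$.
By the claim and \cite[Th.\ finitude, 2.16]{sga45}, it is universally locally acyclic over $\cp$ on an open neighbourhood of $\{c=0\}$.
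The complement of this neighbourhood is proper over $\cp$. It is also affine over $\cp$, since it lies in $\{c\ne0\}$. So it is finite over $\cp$.
Hence after base change to any strictly henselian trait, the vanishing cycles of $\cf$ have finite support.
They are zero in degrees above $N$ by \cite[I, 4.2]{sga7}.
The exact sequence of vanishing cycles \cite[XIII, 2.1.8]{sga7} shows that all specialization maps of $R^i\pi_!\ql$ are bijective for $i\geq N+2$.
\end{proof}

\subsection{The mean square}

For a partition $\lambda$ of $w$ and $p\in\cp(\fq)$, put $T_\lambda(p)=\sum\chi_\lambda(\sigma)$, summed over $\sigma\in\ca(p)(\fq)$.
In this subsection the implied constants depend only on $t$.

\begin{prop}\label{p-variance}
The mean of $T_\lambda^2$ over $\cp(\fq)$ is $O\big(q^N+q^{2N-\lev(\lambda)}+q^{2N-1-\rho}\big)$.
\end{prop}

\begin{proof}
Put $r=\lev(\lambda)$. For a monic $D$ with $\deg D+n\leq w$, let $J(D,n)$ be the sum of $\chi_\lambda(\sigma)\chi_\lambda(\tilde\sigma)$
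over the monic $\sigma,\tilde\sigma$ of degree $w$ with $\sigma+\tilde\sigma=Dh$ and $\deg h<n$. We first show that
\begin{equation}\label{e-J}
J(D,n)=O(q^{w+n-r}+q^w).
\end{equation}
The polynomials $\sigma$ and $\tilde\sigma$ have the same greatest common divisor $D_1$ with $D$.
Fix one of the $O(1)$ choices, of degree $j$ say, and write $\sigma=D_1\tau$ and $\tilde\sigma=D_1\tilde\tau$.
Only $\tau,\tilde\tau$ that are squarefree and prime to $D$ contribute.
They must be congruent modulo $D/D_1$ and agree in the $w-\deg D-n$ coefficients after the leading one.
The classes of this relation form a group $\mathcal G$ \cite{hayes}, whose order has the size of $q^{w-j-n}$.
So the contribution of $D_1$ is
\[
\frac1{|\mathcal G|}\sum_\psi\Big|\sum_\tau\chi_\lambda(D_1\tau)\psi(\tau)\Big|^2,
\]
where $\psi$ runs over the characters of $\mathcal G$.

Let $\psi\ne1$. Let $s_{d,e}$ be the sum of $\psi^e$ over the monic irreducible polynomials of degree $d$ that do not divide $D$.
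Then $s_{d,e}=O(q^{de/2})$, by Weil's bound for $e=1$ (see \cite{rhin}) and trivially for $e\geq2$.
The sum of $\psi(\tau)$ over one factorization type is a fixed linear combination of products of $s_{d,e}$ with $\sum de=w-j$.
So the inner sum is $O(q^{w/2})$, and these characters contribute $O(q^w)$.

Let $\psi=1$. The function $\tau\mapsto\chi_\lambda(D_1\tau)$ is a combination, with bounded coefficients,
of characters $\chi_\mu$ of $\Sym_{w-j}$ with $\mu_1\leq\lambda_1$. These have level at least $r-j$.
By Proposition \ref{p-conf} the inner sum is $O(q^{w-j-(r-j)/2})$, which contributes $O(q^{w+n-r})$. This proves (\ref{e-J}).

For a monic $f$ of degree $\rho$, call monic polynomials $\sigma$ and $\tilde\sigma$ of degree $w$ equivalent if $\sigma+\tilde\sigma$ is a square times $f$.
The sets $\ca(f,G)(\fq)$ with $(f,G)\in\cp(\fq)$ are distinct equivalence classes.
Adding the squares of the sums over all other classes, for all $f$, gives
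\[
\sum_pT_\lambda(p)^2\leq\sum_f\ \sum_{\sigma\sim\tilde\sigma}\chi_\lambda(\sigma)\chi_\lambda(\tilde\sigma)
=O(q^{\rho+w})+\sum_A\big(J(A^2,\rho+1)-J(A^2,\rho)\big).
\]
Here the first term comes from $\sigma=\tilde\sigma$, and $A$ runs over the $O(q^{N-1})$ monic polynomials of degree less than $N$.
Now apply (\ref{e-J}) and divide by $|\cp(\fq)|\sim q^{\rho+t}$.
\end{proof}

\subsection{The number of rational points}

\begin{thm}\label{t-points}
Let $2\leq N\leq2\rho+2$. Then for every $q$ and every $p\in\cp(\fq)$
\[
\Big|\,q^{-N}|V(p)(\fq)|-1\Big|\leq\exp(3w^2/q)-1+\tfrac12(2w+4)^{w+t}q^{-N/4}.
\]
In particular, $V(p)$ has an $\fq$-rational point if $q^N\geq(2w+4)^{4(w+t)}$.
\end{thm}

\begin{proof}
We decompose the cohomology of $V(p)$ under $\Sym_w$. The isotypic part of $\lambda$ contributes $\dim(\lambda)T_\lambda(p)$ to the trace formula.

Let $\lev(\lambda)>N/2$. Then the mean square of $T_\lambda$ is $O(q^{3N/2})$ by Proposition \ref{p-variance}.
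The eigenvalues on $H_c^i$ with $i\leq N+1$ have absolute value at most $q^{3N/4}$.
So the part of $T_\lambda$ that comes from $i\geq N+2$ also has mean square $O(q^{3N/2})$.
By Proposition \ref{p-lisse} we may apply Lemma \ref{l-mean} to this part.
Hence the contribution of $\lambda$ is in absolute value at most $q^{3N/4}$ times the dimension of its isotypic part.

Put $r=\lfloor N/2\rfloor$, and let $K^d$ be the sum of the constituents of $H^d(V(p))$ of level at most $r$.
Its dual is the corresponding part of $H_c^{2N-d}$. If $d>N-r$, then the eigenvalues there again have absolute value at most $q^{3N/4}$.

Let $d\leq N-r$. The space $K^d$ is spanned by the translates of $H^d(V(p)/\Sym_{w-r})$.
The pairs $(y,\sigma)\in\Conf_r(fG)\times\ca(p)$ with $\sigma(y_1)=\dots=\sigma(y_r)=0$
form an affine bundle of rank $N-r$ over $\Conf_r(fG)$.
The quotient $V(p)/\Sym_{w-r}$ is its open subset where $\sigma(x)\ne0$ for all zeros $x$ of $G$.
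By interpolation, any $N-r$ of the functions $\sigma(x)$ are independent on each fibre. So Lemma \ref{l-bundle} applies.
On $V(p)$ we have $\sigma(x)=\prod_j(x+y_j)$. Hence $K^d$ lies in the image of $H^d(\Conf_w(fG))$.
Therefore $K^0$ contributes $q^N$. By Proposition \ref{p-conf} the contribution of $K^d$ is in absolute value at most $\binom hdq^{N-d}$, with $h\leq3w^2$.

Adding up and using (\ref{e-betti}) gives the estimate.
Under the last hypothesis $q\geq(2w+4)^4$, and the right hand side is less than $1$.
\end{proof}

\section{The determination of the enumerator}

\subsection{Irreducible Goppa codes}

\begin{thm}\label{t-main}
Let $G\in\fq[Y]$ be irreducible of degree $t$. Let $N$ be the least integer with $N\geq2$ and $q^N\geq(4t+2)^{14t}$.
Suppose that $2N\leq t$, which holds if $t\geq8$ and $q\geq(4t+2)^{35}$. Then\\
$(1)$ a coset of $C_G$ of rank $\rho\leq t+1-N$ has weight $\rho$ if its locator is split, and weight $2t+1-\rho$ otherwise;\\
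$(2)$ every other coset has weight less than $t+2N$;\\
$(3)$ for $2\leq\rho\leq t+1-2N$ we have
\[
\alpha_{2t+1-\rho}=q^\rho-q^{\rho-1}-\binom q\rho;
\]
$(4)$ $C_G$ has minimum distance $2t+1$ and covering radius $2t-1$.
\end{thm}

\begin{proof}
Let $f$ be the locator of a syndrome $S$ of rank $\rho$. It is squarefree and prime to $G$ by Proposition \ref{p-count}.
Put $\rho_0=t+1-N$, so $\rho_0>N$. Choose a split polynomial $h$ of degree $|\rho-\rho_0|$ that is prime to $f$.

If $\rho\leq\rho_0$, then we apply Theorem \ref{t-points} to the pair $(fh,G)$. If $\rho>\rho_0$, then we apply it to $(f,Gh)$.
In both cases the variety has dimension $N$. The degree $t_1$ of the second polynomial is at most $t+N-1$.
So $w=t_1+N\leq2t-1$ and $w+t_1\leq7t/2$, and the condition on $q$ is satisfied.

In the first case we get a split $\tau$ of degree $t+N$, prime to $h$, with $(fh\tau)'=G^2$.
So $h\tau$ is a split element of $M_S$ of degree $2t+1-\rho$. With Proposition \ref{p-basis} this proves $(1)$.
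In the second case we get a split $\tau$ of degree $\rho+2N-1<t+2N$ with $(f\tau)'=G^2h^2$. So $\tau\in M_S$, which proves $(2)$.

Thus for $i\geq t+2N$ the cosets of weight $i$ are those whose locator has degree $2t+1-i$ and is not split.
This gives $(3)$ by Proposition \ref{p-count}.
Locators of degree at most $1$ are split, and those of degree $2$ need not be. So the covering radius is $2t-1$.
For $S=0$ we have $f=1$, so nonzero codewords have weight at least $2t+1$, and the first case gives one of this weight.
\end{proof}

By Remark \ref{r-window} the range in $(3)$ is best possible up to the constant factor in $N$.
The same remark shows that $\log q$ must be at least of order $t\log t$ in the next theorem.

\begin{thm}\label{t-complete}
Let $G\in\fq[Y]$ be irreducible of degree $t\geq2$, and let $q\geq(4t+6)^{6t+2}$. Then the coset leader weight enumerator of $C_G$ is
\[
\sum_{i=0}^t\binom qiZ^i+\sum_{\rho=2}^t\Big(q^\rho-q^{\rho-1}-\binom q\rho\Big)Z^{2t+1-\rho}-Z^{t+1}+E\,(Z^{t+2}-Z^{t+1}),
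\]
where $0\leq E\leq2q^{t/2}$. If $t$ is an odd prime, then $E=0$.
\end{thm}

\begin{proof}
Consider a syndrome of rank $\rho$ whose locator is not split. The locator is prime to $G$.
If $\rho<t$, then Lemma \ref{l-group} with $a=t-\rho$ and Proposition \ref{p-irr} show that the weight is $2t+1-\rho$.
If $\rho=t$, then the same argument with $a=1$ shows that the weight is $t+1$ or $t+2$.
Let $E$ be the number of syndromes of rank $t$ and weight $t+2$.
By Proposition \ref{p-irr} they are among those counted in Proposition \ref{p-pencil}. Now use Proposition \ref{p-count}.
\end{proof}

\subsection{BCH codes}

Let $G=Y^t$. Now the only zero of $G$ can be a zero of the locator, and then Lemma \ref{l-group} gives no transposition.
For a separable polynomial with zeros $x_i$, Berlekamp \cite{disc} defined
\[
\delta=\sum_{i<j}\frac{x_ix_j}{(x_i+x_j)^2}.
\]
The Galois group consists of even permutations if and only if $\delta=\eta^2+\eta$ for some $\eta$ in the ground field.
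The following formula is in the spirit of the parity theorems of Swan \cite{swan} and Bluher \cite{bluher}.

\begin{lemma}\label{l-disc}
Let $P(x)$ be monic of degree $n$ and $\gamma\ne0$.
Let $\Delta(P)=\sum_{P(\xi)=0}\xi P'(\xi)^2$, which is the coefficient of $x^{-1}$ in the expansion of $xP'^3/P$ at infinity. Then
\[
\delta(P^2+\gamma x)=\Delta(P)^2/\gamma^2+\kappa_n ,
\]
where $\kappa_n=1$ if $n\equiv2,3$ modulo $4$, and $\kappa_n=0$ otherwise.
\end{lemma}

\begin{proof}
Give the coefficient of $x^{n-j}$ in $P$ weight $j$, and give $\gamma$ weight $2n-1$.
Then $\delta$ is a polynomial in these coefficients and $\gamma^{\pm1}$, and it is homogeneous of weight $0$.
Let $P$ have simple zeros and let $\gamma$ tend to $0$. The zeros of $P^2+\gamma x$ tend in pairs $x_i,x_j$ to the zeros $\xi$ of $P$.
The derivative at $x_i$ is $\gamma$, so $x_i+x_j\sim\gamma/P'(\xi)^2$.
Hence $\delta=\Delta(P)^2/\gamma^2+\delta_1/\gamma+\kappa_n$ with a constant $\kappa_n\in\ff_2$.
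We have $\partial x_i/\partial\gamma=x_i/\gamma$. So $\partial/\partial\gamma$ kills all ratios $x_i/x_j$, hence it kills $\delta$, and $\delta_1=0$.
Finally take $P=x^n$ and $\gamma=1$. Then $\kappa_n=1$ if and only if multiplication by $2$ is an odd permutation modulo $2n-1$.
By Zolotarev's lemma this means $2n-1\equiv\pm3$ modulo $8$.
\end{proof}

\begin{prop}\label{p-bch}
Let $G=Y^t$ and $w\in\{2t+1-\rho,\,2t+2-\rho\}$, and put $a=w-t-1$.
If $5w\geq6t+14$, then the family $g+A(Y^2)f$, $\deg A\leq a$, has Galois group $\Sym_w$.
\end{prop}

\begin{proof}
We have $5a\geq t+9$, so $a\geq3$ and the group is $4$-transitive by Lemma \ref{l-group}.
By the classification of finite simple groups it is symmetric, alternating or a Mathieu group \cite{cameron}.
So it suffices to find an odd permutation. By Lemma \ref{l-group} we may assume that $f$ has order $2i>0$ at $0$.

Put $F=x^{2t+2-w}f(1/x)$ and $\sigma^*=x^w\sigma(1/x)$ for a member $\sigma$, both scaled to be monic.
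Then $\deg F=t+1-a-2i\geq0$, and hence $2a\geq i+4$.
The only odd term of $f\sigma$ is $Y^{2t+1}$. So $F\sigma^*=P^2+\gamma x$ with a constant $\gamma\neq0$, where
\[
P=P_0+F\sum_{l=i}^{i+a}u_lx^{i+a-l}
\]
is monic of degree $n=t+1-i\geq i+a$. Up to a constant factor the $u_l$ are the square roots of the coefficients of $A$,
and adjoining them does not change the group.

Suppose that the group is even. Then $\Delta(P)/\gamma=\eta^2+\eta$ for a polynomial $\eta$ in the $u_l$, by Lemma \ref{l-disc}.
Give $u_l$ weight $l$. Then $\Delta(P)$ has weight at most $2n-1$, and the highest weight in $\eta^2+\eta$ is even.
So the part of weight $2n-1$ vanishes. This part is $\Delta(x^nU(1/x))$, where $U(y)=1+\sum_lu_ly^l$.
Let $U_0$ and $U_1$ be the even and the odd part of $U$.
Then $\Delta(x^nU(1/x))$ is the coefficient of $y^{2n-1}$ in $U_1^3/U$ if $n$ is even, and in $U_0^3/U$ if $n$ is odd.
In both series the terms of degree $3$ in the $u_l$ with odd $l$ add up to $U_1^3/U_0$.

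Keep only one even index $l\leq i+1$, so that $1/U_0=\sum_ju_l^jy^{jl}$.
Let $l_0\leq i+1$ and $l_1\geq i+a-1$ be the least and the largest odd index.
Every odd exponent from $3l_0$ to $3l_1$ occurs in $U_1^3=U_1^2U_1$.
We have $3(l_1-l_0)+2\geq3a-4\geq l$, so every odd exponent from $3l_0$ on occurs in $U_1^3/U_0$.
Since $2n-1\geq2i+2a-1\geq3l_0$, this is a contradiction.
\end{proof}

\begin{thm}\label{t-bch}
Let $q=2^m\geq(4t+6)^{6t+2}$, and consider the BCH code of length $q-1$ and designed distance $2t+1$.
A coset of rank $\rho$ whose locator is not split has weight at least $2t+1-\rho$ and at most $2t+3-\rho$.
For $(6t+19)/5\leq i\leq2t-1$ and $\rho=2t+1-i$ we have
\[
\alpha_i=q^\rho-q^{\rho-1}-\binom{q-1}\rho .
\]
If $t\equiv15$ modulo $20$ and $m$ is odd, then this formula fails for the next lower weight $i=(6t+15)/5$.
\end{thm}

\begin{proof}
A locator that is not split has degree $\rho\geq2$. Put $w_0=2t+1-\rho$, and choose $b\in k$ with $f(b)\ne0$.
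Apply Lemma \ref{l-group} to $f$, $(Y+b)^2g$ and $(Y+b)G$, with $a=t+1-\rho$.
By Proposition \ref{p-irr} the weight is at most $w_0+2$.

Put $w_1=\lceil(6t+14)/5\rceil$. By Propositions \ref{p-bch} and \ref{p-irr} the weight is $w_0$ if $w_0\geq w_1$,
and it is at most $w_1$ if $w_0=w_1-1$. We have just seen that it is also at most $w_1$ if $w_0\leq w_1-2$.
So the formula holds for $i>w_1$ by Proposition \ref{p-count}.

Now let $t=5a-5$ with $4\mid a$, and put $n=3a-2$. Then $w_1=2n+1$.
The syndrome of $u=1+Y^{2n-1}$ has $f=Y^{4a-4}$ and $g=u$.
If $\sigma\in M_S$ has degree at most $2n$ and $\sigma(0)=1$, then $x^{2n}\sigma(1/x)=P^2+x$ with $P=x^n+A$ and $\deg A\leq a$.
Both $n$ and $a$ are even. So $\deg(xP'^3)\leq3a-5<n-1$, and $\Delta(P)=0$.
Since $n\equiv2$ modulo $4$, we get $\delta=1$. For odd $m$ this is not of the form $\eta^2+\eta$ in $\fq$, so $\sigma$ is not split.
Hence this coset has weight $w_1$, although $w_0=w_1-2$.
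All cosets counted by the formula for $i=w_1$ have weight $w_1$ as well. So $\alpha_{w_1}$ is larger than the formula predicts.
\end{proof}

\section{Conclusion}

For an irreducible binary Goppa code whose length exceeds a fixed power of its degree $t$,
the weight of a coset can be read off from its locator, except in a window of order $t\log t/\log q$ above $t$.
This gives the coset leader weight enumerator outside that window.
For long codes of odd prime degree the whole enumerator is obtained, and it does not depend on the Goppa polynomial.

We have not determined the coefficients inside the window of Theorem \ref{t-main}, the number $E$ for composite $t$,
or the coefficients of the BCH code for $t<i<(6t+19)/5$.
The extended enumerator of \cite{jurrius}, in which the alphabet of the code is enlarged, has not been considered.
The exponent $35$ was not optimized, and the lengths used in cryptography are far below it.

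\begin{thebibliography}{99}
\bibitem{artin} M. Artin. Algebraic approximation of structures over complete local rings. {\em Publ. Math. IH\'ES}, 36:23--58, 1969.
\bibitem{berlekamp} E.R. Berlekamp. {\em Algebraic coding theory}. McGraw-Hill, 1968.
\bibitem{disc} E.R. Berlekamp. An analog to the discriminant over fields of characteristic two. {\em J. Algebra}, 38:315--317, 1976.
\bibitem{bps} A. Blokhuis, R. Pellikaan and T. Sz\H{o}nyi. The extended coset leader weight enumerator of a twisted cubic code. arXiv:2103.16904, 2021.
\bibitem{bluher} A.W. Bluher. A Swan-like theorem. {\em Finite Fields Appl.}, 12:128--138, 2006.
\bibitem{cameron} P.J. Cameron. {\em Permutation groups}. Cambridge University Press, 1999.
\bibitem{chz} P. Charpin, T. Helleseth and V.A. Zinoviev. The coset distribution of triple-error-correcting binary primitive BCH codes. {\em IEEE Trans. Inform. Theory}, 52:1727--1732, 2006.
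\bibitem{cef} T. Church, J.S. Ellenberg and B. Farb. Representation stability in cohomology and asymptotics for families of varieties over finite fields. {\em Contemp. Math.}, 620:1--54, 2014.
\bibitem{cohen} S.D. Cohen. The length of primitive BCH codes with minimal covering radius. {\em Des. Codes Cryptogr.}, 10:5--16, 1997.
\bibitem{sga45} P. Deligne. {\em Cohomologie \'etale (SGA $4\frac12$)}. Lecture Notes in Math. 569. Springer, 1977.
\bibitem{weil2} P. Deligne. La conjecture de Weil II. {\em Publ. Math. IH\'ES}, 52:137--252, 1980.
\bibitem{feng} G.L. Feng and K.K. Tzeng. On quasi-perfect property of double-error-correcting Goppa codes and their complete decoding. {\em Inform. and Control}, 61:132--146, 1984.
\bibitem{gpz} D. Gorenstein, W.W. Peterson and N. Zierler. Two-error correcting Bose-Chaudhuri codes are quasi-perfect. {\em Inform. and Control}, 3:291--294, 1960.
\bibitem{sga7} A. Grothendieck, P. Deligne and N.M. Katz. {\em Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7)}. Lecture Notes in Math. 288 and 340. Springer, 1972--1973.
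\bibitem{hast} D.R. Hast and V. Matei. Higher moments of arithmetic functions in short intervals: a geometric perspective. {\em Int. Math. Res. Not.}, 2019.
\bibitem{hayes} D.R. Hayes. The distribution of irreducibles in $GF[q,x]$. {\em Trans. Amer. Math. Soc.}, 117:101--127, 1965.
\bibitem{jurrius} R. Jurrius and R. Pellikaan. The coset leader and list weight enumerator. {\em Contemp. Math.}, 632:229--251, 2015.
\bibitem{katz} N.M. Katz. {\em Moments, monodromy, and perversity}. Princeton University Press, 2005.
\bibitem{lehrer} G.I. Lehrer. The $\ell$-adic cohomology of hyperplane complements. {\em Bull. London Math. Soc.}, 24:76--82, 1992.
\bibitem{levy} F. Levy-dit-Vehel and S. Litsyn. Parameters of Goppa codes revisited. {\em IEEE Trans. Inform. Theory}, 43:1811--1819, 1997.
\bibitem{patterson} N.J. Patterson. The algebraic decoding of Goppa codes. {\em IEEE Trans. Inform. Theory}, 21:203--207, 1975.
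\bibitem{rhin} G. Rhin. R\'epartition modulo 1 dans un corps de s\'eries formelles sur un corps fini. {\em Dissertationes Math.}, 95, 1972.
\bibitem{sawin} W. Sawin. Square-root cancellation for sums of factorization functions over short intervals in function fields. {\em Duke Math. J.}, 170:997--1026, 2021.
\bibitem{sugiyama} Y. Sugiyama and S. Yasuda. Belyi's theorem in characteristic two. {\em Compos. Math.}, 156:325--339, 2020.
\bibitem{swan} R.G. Swan. Factorization of polynomials over finite fields. {\em Pacific J. Math.}, 12:1099--1106, 1962.
\bibitem{vladut} S.G. Vl\u{a}du\c{t} and A.N. Skorobogatov. Covering radius for long BCH codes. {\em Problems Inform. Transmission}, 25:28--34, 1989.
\bibitem{wan} D. Wan and D. Zhang. Betti number bounds for varieties and exponential sums. arXiv:2501.12623, 2025.
\end{thebibliography}

\end{document}
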